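# Explaining When the Machine Learning Solution of the Ising Model Is Exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural network without hidden layers, trained on Ising configurations far from criticality, has been observed to approximate the critical temperature of several lattices. This work determines rigorously what that estimate converges to. The answer changes sharply at the storage capacity of the perceptron. Let the network have $N$ inputs and be trained to convergence by gradient descent on $n$ configurations per phase. If $n/N$ stays above 2, it finds the temperature at which the magnetization is half of that of the warmest ordered training data, which is not the critical one. If $n/N$ stays below 2, its decision threshold tends to zero, and it finds the exact critical temperature of every vertex-transitive ferromagnetic lattice, whatever the universality class. For small training sets, a number of gradient steps proportional to $n$ is enough. The systematic error of the method is therefore removed by using less data, with no change of architecture or loss.

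## I. Introduction

Since the work of Wang [1] and of Carrasquilla and Melko [2], machine learning has become a common tool for locating phase transitions. In the supervised approach, a network is trained on configurations of known phase and then scanned across temperatures. The point where its average output crosses $1/2$ is reported as the critical temperature. To treat this as a measurement, one has to know its limit for large systems.

For the ferromagnetic Ising model, Kim and Kim showed that two hidden units suffice [3]. They later solved a one-parameter network whose input weights are fixed by hand [4]. That solution assumes finite-size scaling, needs labeled data throughout the critical region, and transfers only within a universality class. Arnold and Schäfer [5] found that the optimal supervised predictor misses the Ising critical temperature even on large lattices. More recently, networks trained only on ground states have been studied numerically [6], and rigorous sample bounds have been obtained for purpose-built estimators of first-order transitions at zero temperature [7].

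The starting point here is the result of Alamino [8]. When the ordered configurations have positive magnetization, a single-layer neural network (SLNN) trained far from criticality on the square lattice gives good estimates for three planar lattices, and a poorer one for the cubic lattice. The fitted network was observed to compare the magnetization with a threshold close to $1/2$. The evidence was numerical, at one training size, and left open whether the estimate is asymptotically correct.

The aim of this work is to settle that question with all $N+1$ parameters trained. The threshold $1/2$ is derived and shown to cause an error that persists in the thermodynamic limit. The error is then shown to disappear when there are fewer than two training configurations per input in each phase. To my knowledge, this is the first proof that the SLNN finds the exact critical temperature, and it holds across universality classes.

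The analysis starts from the theorem of Soudry *et al.* [9] that gradient descent selects the maximum-margin classifier. The number 2 is the capacity of Cover and Wendel [10]. The closest earlier mechanism is due to Beck, Levi and Bar-Sinai [11]. For a Gaussian problem that reduces to a single class, they showed that logistic regression passes at this capacity from fitting the data with its bias to memorizing them with its weights. In their problem memorization is the failure. Here, combined with the thermal noise of the ordered phase, it is what makes the estimate exact.

To fix the notation, the Hamiltonian is $H=-\sum_{\langle i,j\rangle}s_is_j$, with $s_i=\pm1$ and $k_B=1$. A configuration $s$ consists of $N$ distinct spins of the infinite-volume Gibbs state with plus boundary conditions. This represents the choice of positive magnetization made in [8]. Each spin has mean $m(T)$, the spontaneous magnetization. Norms are Euclidean and $\mathbf 1=(1,\dots,1)$. "With high probability" (whp) means with probability tending to one as $N\to\infty$. The positive constants $c,C$ may change between lines and do not depend on $N$ or $n$. The Griffiths, FKG and GHS inequalities and the extremality of the plus state are used as in [12].

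## II. Supervised Detection of the Critical Temperature

The training lattice is $\mathbb Z^d$ with $d\ge2$. Fix a finite list of temperatures in $(0,T_c)$ and another in $(T_c,\infty)$. The data are $n$ ferromagnetic configurations $f^\nu$ and $n$ paramagnetic ones $p^\mu$, all independent and divided equally among the temperatures of each list. Let $T_F$ be the highest ferromagnetic training temperature, and set
$$m_F=m(T_F),\qquad \alpha=n/N .$$
Throughout, $n\to\infty$ and $n\le N^D$ for some fixed $D$.

The SLNN has parameters $z=(w,b)$ and output $\sigma(w\cdot s+b)$, where $\sigma(x)=(1+e^{-x})^{-1}$. It is trained by gradient descent from $z_0=0$, with step $1/N$, on the cross entropy
$$\mathcal L(z)=\frac1{2n}\sum_\nu\ln\big(1+e^{-w\cdot f^\nu-b}\big)+\frac1{2n}\sum_\mu\ln\big(1+e^{w\cdot p^\mu+b}\big).$$
For linearly separable data, the direction of the iterates $z_k$ converges [9, Theorem 3] to that of
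$$\hat z=\arg\min\big\{|w|^2+b^2:\ w\cdot f^\nu+b\ge1,\ \ w\cdot p^\mu+b\le-1\ \text{ for all }\nu,\mu\big\}.\tag{1}$$

Write $a=\sum_iw_i$. The argument of the sigmoid has mean $a\,m(T)+b$, so $-b/a$ is the learned magnetization threshold. The ratio $|w|/a$ measures the noise with which the magnetization is read. With
$$\varepsilon=\min\big\{\sqrt\alpha,\ (\ln N)^{-1/2}\big\},$$
the two possible outcomes of training are
$$a>0,\qquad 0<-b/a\le C\varepsilon,\qquad |w|/a\le C\varepsilon,\tag{A}$$
$$a>0,\qquad -b/a=m_F/2+O(N^{-1/6}),\qquad |w|/a=O(N^{-1/5}).\tag{B}$$

**Theorem 1.** *Fix $\delta\in(0,1)$. In each case below, whp the data are separable and the stated conclusion holds.*

*(a) If $\alpha\le2-\delta$, then $\hat z$ and all sufficiently late iterates satisfy (A).*

*(b) If $\alpha\ge2+\delta$, then $\hat z$ and all sufficiently late iterates satisfy (B).*

*(c) If $n\le N^{1/3}$, then every iterate $z_k$ with $k\ge Cn$ satisfies (A).*

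The test lattice may be any infinite connected vertex-transitive graph of finite degree. Denote its magnetization by $m'(T)$ and its critical temperature by $T_c'\in(0,\infty)$. Its $N$ spins can be fed to the network in two ways, and both give
$$\operatorname{Var}(w\cdot s)\le\chi|w|^2+\rho a^2,\tag{2}$$
with $\chi\ge1$ independent of $N$ and $\rho\to0$.

- *In a fixed order.* Then $\rho=0$, and $\chi$ is any bound on the susceptibility $\sum_j\operatorname{Cov}(s_i,s_j)$. On $\mathbb Z^d$ this is finite for all $T\ne T_c$, because covariances decay exponentially [13].
- *In a uniformly random order.* This works on every test lattice. The inputs are exchangeable, so $\chi=1$ and $\rho$ is the average covariance of two distinct inputs. It tends to zero because covariances in an extremal state vanish at large distance.

Let $\mathcal P(T)=\mathbb E\,\sigma(w\cdot s+b)$ be the average output at temperature $T$. As in [8], the estimate $\hat T$ is the first temperature of a grid at which $\mathcal P<1/2$.

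**Theorem 2.** *Under (A), $\mathcal P(T)<1/2$ for every $T>T_c'$, and $\mathcal P(T)>1/2$ whenever*
$$m'(T)^2>C(\chi\varepsilon^2+\rho).\tag{3}$$
*Under (B), at each fixed $T$ with $m'(T)\neq m_F/2$ and $\chi<\infty$, the sign of $\mathcal P(T)-1/2$ is that of $m'(T)-m_F/2$ for large $N$.*

*Proof.* Let $X=w\cdot s+b$ have mean $\bar x>0$, and put $g(x)=2\sigma(x)-1$. This function is odd, increasing, and concave on $[0,\infty)$. For all $x$,
$$g(x)\ge g(\bar x/2)\big[1-8(x-\bar x)^2/\bar x^2\big].$$
This is clear for $x\ge\bar x/2$. Otherwise $y=2(\bar x-x)/\bar x>1$, and
$$g(x)\ge-g(\bar x-x)\ge-y\,g(\bar x/2)\ge(1-2y^2)\,g(\bar x/2).$$
Taking expectations, and using $-X$ when $\bar x<0$, shows that $\mathcal P-1/2$ has the sign of $\bar x$ whenever $8\operatorname{Var}X<\bar x^2$. Since $\bar x=a(m'+b/a)$, Eq. (2) gives both (3) and the claim under (B).

For $T>T_c'$, the state is invariant under spin inversion. Under (A) we have $b<0$, so $\sigma(y+b)+\sigma(-y+b)<1$ for every $y$. Hence $\mathcal P<1/2$. ∎

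Define $T_{1/2}=\sup\{T:m'(T)>m_F/2\}$. Take any fixed finite grid that extends beyond $T_c'$ and avoids both $T_c'$ and the solutions of $m'=m_F/2$. Whp, $\hat T$ is the first grid point above
$$T_c'\quad\text{if }\alpha\le2-\delta,\qquad\qquad T_{1/2}\quad\text{if }\alpha\ge2+\delta .$$
When the transition is continuous, $T_{1/2}<T_c'$. This is the case on $\mathbb Z^d$ and on the triangular and hexagonal lattices [14,15].

The same proof covers finite test sets. Under (A), the probability that a configuration is classified as ferromagnetic tends to 1 below $T_c'$ and is at most $1/2$ above it. A vote with cutoff $3/4$ therefore errs with probability exponentially small in the number of test configurations.

Condition (3) also gives a rate. Use a fixed order and a sufficiently fine grid. If $m'\asymp t^\beta$ and $\chi=O(t^{-\gamma})$ as $t=T_c'-T\downarrow0$, the error is $O(\varepsilon^{2/(2\beta+\gamma)})$. With the square-lattice exponents $\beta=1/8$ and $\gamma=7/4$ [14,16], it is $O(\sqrt{n/N})$. For slowly growing $n$, this is almost the inverse linear size of the sample.

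The experiment of [8] has $T_F=1$, hence $m_F/2=0.49964$, and $\alpha=250$ before its validation split. Table I compares its results with $T_{1/2}$.

| Lattice | $T_c'$ (limit below capacity) | $T_{1/2}$ (limit above capacity) | Reported in [8] |
|---|---|---|---|
| Hexagonal | 1.5187 | 1.5177 | $1.538\pm0.035$ |
| Square | 2.2692 | 2.2674 | $2.260\pm0.056$ |
| Triangular | 3.6410 | 3.6377 | $3.573\pm0.072$ |
| Cubic | 4.5115 | 4.39 | $4.311\pm0.073$ |

*Table I. $T_{1/2}$ is evaluated from the exact planar magnetizations [14] and from the published cubic-lattice fit [17]. The last column was obtained with $N=400$, periodic boundaries and the Adam optimizer, so the comparison is only indicative.*

In the plane, the exponent $1/8$ makes the magnetization so steep that the error is below $0.1\%$. On the cubic lattice it is about $2.7\%$. This is consistent with the pattern seen in [8].

## III. Geometry of the Training Set

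Three properties of the data are needed. Write $\xi=s-m(T)\mathbf 1$ for the fluctuation of a training configuration.

*Finite energy.* Given all other spins, each spin takes either value with probability at least a constant $q>0$.

*Paramagnetic tails.* Each $p^\mu$ has the same law as $-p^\mu$, and
$$\mathbb E\,e^{w\cdot p^\mu}\le e^{C|w|^2}.\tag{4}$$
Indeed, expanding in spin products and using Griffiths' first inequality shows that replacing each $w_i$ by $|w_i|$ can only increase the left side. For nonnegative weights, GHS bounds its logarithm by half the variance, and the susceptibility is finite [13].

Let $S$ be the matrix with rows $p^\mu$. If $n\le2N$, Eq. (4) and a union bound over $1/4$-nets of the two unit spheres give $\|S\|\le K\sqrt N$ whp, for a constant $K\ge1$.

*Moments.* At every training temperature and for every even $\ell$,
$$\mathbb E(w\cdot\xi)^\ell\le C_\ell|w|^\ell.\tag{5}$$
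The argument is that of Lebowitz [18]. For $s_A=\prod_{i\in A}s_i$, the functions $\sum_{i\in A}s_i\pm s_A$ are increasing. Thus FKG gives
$$|\operatorname{Cov}(s_A,s_B)|\le\sum_{i\in A,\,j\in B}\operatorname{Cov}(s_i,s_j),$$
and each term decays exponentially with distance [13]. Any $\ell$ sites of diameter $R$ split into two groups at distance at least $R/\ell$. Their joint cumulant is a polynomial in moments that vanishes when these factorize across the groups, so it is at most $C_\ell e^{-cR/\ell}$ in absolute value. Now use $|w_{i_1}\cdots w_{i_\ell}|\le\ell^{-1}\sum_j|w_{i_j}|^\ell$. Each cumulant of $w\cdot\xi$ of order $\ell\ge2$ is then bounded by $C_\ell\sum_i|w_i|^\ell\le C_\ell|w|^\ell$, which proves (5).

Set
$$r=\min(n,N)^{1/20},\qquad\tau=r/\sqrt N .$$
Let $\bar\xi$ be the average fluctuation of the samples taken at $T_F$. The following hold whp:

1. Every training configuration has magnetization per spin within $\tau$ of its mean.
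2. The fluctuations of any two distinct samples have scalar product at most $2r\sqrt N$ in absolute value.
3. For any one vector $w$ determined by the paramagnetic data, $|w\cdot\xi^\nu|\le r|w|$ for all ferromagnetic samples.
4. $|\bar\xi|^2\le r/\alpha$.

Items 1–3 follow from (5) with large $\ell$ and a union bound. Item 4 follows from $\mathbb E|\bar\xi|^2\le C/\alpha$.

Below capacity, we need Cover's theorem with a margin, for correlated spins, and with the magnetization direction removed. Let $x^\mu$ be the projection of $p^\mu$ orthogonal to $\mathbf 1$. The first lemma uses the method of [19], which treats nearly sparse vectors separately from the others.

**Lemma 1.** *Fix $\omega\in(0,1)$ and let $n\le2N$. Whp, $|\sum_\mu\lambda_\mu x^\mu|\ge c\sqrt N|\lambda|$ for all $\lambda$ with at most $(1-\omega)N$ nonzero entries.*

*Proof.* Assume $\|S\|\le K\sqrt N$. It suffices to bound $Y=S^{\mathsf T}\lambda-t\mathbf 1$ from below for unit $\lambda$ and $|t|\le K$. Changing $(\lambda,t)$ moves $Y$ by at most $\sqrt N(K|\Delta\lambda|+|\Delta t|)$.

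Fix $(\lambda,t)$ and reveal the columns of $S$ in order. Given the earlier columns, the entries of column $i$ are independent, and each takes either value with probability at least $q$. The difference between $Y_i$ and a conditionally independent copy has second moment at least $4q$ and fourth moment at most 48. The Paley–Zygmund inequality gives $Y_i^2\ge q/2$ with conditional probability at least $q^2/24$. Hence the conditional mean of $e^{-Y_i^2}$ is at most $e^{-2q_1}$ for some $q_1\in(0,1)$. By Markov's inequality,
$$\Pr(|Y|^2\le q_1N)\le e^{-q_1N}.$$

Let $\eta=\sqrt{q_1}/(6K)$. For a small constant $\zeta$, the pairs $(\lambda,t)$ with $\lceil\zeta N\rceil$-sparse unit $\lambda$ have an $\eta$-net in each variable with at most $e^{q_1N/2}$ points in total. Therefore, whp, $|Y|\ge\sqrt{q_1N}/2$ for every $\lambda$ within $\eta$ of such a sparse vector.

Every other unit $\lambda$ has norm at least $\eta/2$ outside its $\lceil\zeta N\rceil$ largest entries, and these remaining entries are at most $(\zeta N)^{-1/2}$ in size. By the Berry–Esseen theorem, $Y_i$ lies in any given interval of length $u\ge N^{-1/2}$ with conditional probability at most $Cu$. The conditional mean of $e^{-Y_i^2/u^2}$ is then at most $Cu$, so
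$$\Pr(|Y|\le u\sqrt N)\le(C_1u)^N,$$
with $C_1$ independent of $u$.

Among these vectors, those with at most $(1-\omega)N$ nonzero entries contain a $u/(4K)$-net of size at most $4^N(12K/u)^{(1-\omega)N}$. Take also a $u/4$-net for $t$. For a small constant $u$, the factor $u^{\omega N}$ makes the union bound tend to zero. Thus $|Y|\ge u\sqrt N/2$ for all of them. ∎

**Lemma 2.** *If $\alpha\le2-\delta$, then whp there is a unit vector $v\perp\mathbf 1$ with $v\cdot p^\mu\le-\kappa$ for all $\mu$, where $\kappa\ge c/\sqrt\alpha$.*

*Proof.* It suffices to show that the convex hull of the $x^\mu$ is at distance at least $c/\sqrt\alpha$ from the origin. Let $\omega=\delta/8$. If $n\le(1-\omega)N$, this follows from Lemma 1, because a probability vector has $|\lambda|\ge n^{-1/2}$.

Otherwise, put $j=\lfloor(1-2\omega)N\rfloor$ and $\ell=\lfloor\omega N\rfloor$, and fix data satisfying Lemma 1 and $\|S\|\le K\sqrt N$. Call $e\in\{\pm1\}^n$ *good* if $Z=\sum_\mu\lambda_\mu e_\mu x^\mu$ has $|Z|\ge c_*$ for every probability vector $\lambda$. The constant $c_*$ is chosen below.

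Take any set $B$ of $j$ indices, with complement $A$. We claim that some choice of signs on $A$ makes every completion on $B$ good. For $\mu\in A$, let $y^\mu$ be the component of $x^\mu$ orthogonal to all $x^{\mu'}$ with $\mu'\in B$. Lemma 1 gives $|y^\mu|^2\ge cN$. As in Bang's lemma [20], choose the signs on $A$ to maximize the length of $y=\sum_Ae_\mu y^\mu$. Reversing one sign cannot lengthen $y$, so
$$e_\mu x^\mu\cdot y=e_\mu y^\mu\cdot y\ge|y^\mu|^2\ge cN\qquad(\mu\in A).$$
Also $x^\mu\cdot y=0$ on $B$, and $|y|\le K\sqrt{Nn}\le2KN$. With $\Lambda_A=\sum_A\lambda_\mu$, it follows that $|Z|\ge c\Lambda_A$.

For a second bound, apply Lemma 1 to $B$ together with the $\ell$ largest entries of $\lambda$ in $A$. The other entries have Euclidean norm at most $\Lambda_A/\sqrt\ell$, so
$$|Z|\ge c(1-\Lambda_A)-K\sqrt{N/\ell}\;\Lambda_A .$$
The larger of the two bounds is at least a constant $c_*>0$, which proves the claim.

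Thus the sign vectors that are not good shatter no set of size $n-j$; that is, they do not realize all sign patterns on it. By the Sauer–Shelah lemma [21], their number is at most $\sum_{i<n-j}\binom ni$. Since $n-j-1\le(1/2-\delta/8)n$, they form a fraction at most $e^{-\delta^2n/32}$ of all sign vectors. Multiplying the $p^\mu$ by independent uniform signs preserves their law, so the all-plus vector is good whp. ∎

## IV. Explaining the Fitted Parameters

Let us now prove Theorem 1. Conditions (A) and (B) involve only ratios of parameters. The statements about late iterates therefore follow from those about $\hat z$, after enlarging the constants.

Both $\hat z$ and every gradient iterate have the form
$$z=\sum_\nu\lambda_\nu(f^\nu,1)-\sum_\mu\lambda_\mu(p^\mu,1),\qquad\lambda\ge0.\tag{6}$$
Let $\Lambda_F$ and $\Lambda_P$ be the sums of the two sets of coefficients. Item 1 gives $a/N\ge m_F\Lambda_F-\tau(\Lambda_F+\Lambda_P)$, and $a\le\sqrt N|w|$. Hence
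$$b=\Lambda_F-\Lambda_P,\qquad m_F\Lambda_F\le|w|/\sqrt N+\tau(\Lambda_F+\Lambda_P).\tag{7}$$

### Below capacity

In this regime the weights memorize the paramagnetic samples. They then pick up thermal noise from the ferromagnetic ones, and the slope $a$ must grow to overcome it.

*Step 1: an auxiliary problem.* Let $z^*=(w^*,b^*)$ minimize $|z|^2$ subject only to the paramagnetic constraints of (1) and to $a\ge-r$. It is independent of the ferromagnetic data. By Lemma 2, the point $(\kappa v,-1)/(1+\kappa^2)$ is admissible, so
$$|z^*|^2\le(1+\kappa^2)^{-1}\le\min(C\alpha,\,1-c).$$
Let $\bar p$ be the mean of the $p^\mu$. Averaging the constraints gives $w^*\cdot\bar p\le-1+|z^*|\le-c$.

We have $|\bar p|\le K/\sqrt\alpha$, and whp $\max_i|\bar p_i|\le2\sqrt{\ln N/n}$ by Hoeffding's inequality. The $\lceil\sqrt N\rceil$ largest entries of $w^*$ therefore contribute only $O(N^{-1/4}\sqrt{\ln N})$ to $w^*\cdot\bar p$. The remaining entries form a vector $w^\circ$ with
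$$|w^\circ|\ge c\sqrt\alpha,\qquad\max_i|w_i^\circ|\le C\sqrt\alpha\,N^{-1/4}.\tag{8}$$
In particular, $|z^*|^2\asymp\alpha$.

*Step 2: $\hat z$ is close to $z^*$.* By item 3, $w^*\cdot f^\nu+b^*\ge-3r$ for every $\nu$. Put $a_0=8r/m_F$ and
$$z'=(1+a_0\tau)\,z^*+(a_0\mathbf 1/N,\,0).$$
On each paramagnetic sample, its argument is at most $-(1+a_0\tau)+a_0\tau=-1$. On each ferromagnetic sample, it is at least $-6r+a_0(m_F-\tau)\ge1$ for large $N$. So the data are separable, and
$$|\hat z|\le|z'|\le(1+a_0\tau)|z^*|+a_0/\sqrt N\le(1+Cn^{-2/5})|z^*|.$$

Averaging the constraints at $T_F$ and using item 4 gives
$$\hat a\,m_F\ge1-\hat b-|\hat w||\bar\xi|\ge-C\sqrt r.$$
Thus $\hat a\ge-r$, and $\hat z$ is admissible for the auxiliary problem. Since $z^*$ is the projection of the origin onto that convex set,
$$|\hat z-z^*|^2\le|\hat z|^2-|z^*|^2\le C\alpha\,n^{-2/5}.\tag{9}$$

*Step 3: the bias.* The optimality conditions for (1) give $|\hat z|^2=\Lambda_F+\Lambda_P$. Because $|\hat z|\ge c\sqrt\alpha$, Eq. (7) yields $\Lambda_F\le C(n^{-1/2}+\tau)|\hat z|^2$. Therefore
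$$\hat b=-(1-o(1))\,|\hat z|^2,$$
which is negative and of order $\alpha$.

*Step 4: the slope.* For any nonempty set $E$ of samples taken at $T_F$, with mean fluctuation $\bar\xi_E$, the constraints give
$$\hat a\,m_F\ge1-w^*\cdot\bar\xi_E-|\hat w-w^*|\,|\bar\xi_E|.\tag{10}$$
First let $E$ contain all such samples. The second term tends to zero in probability, by independence and (5). The third tends to zero by (9) and item 4. Hence $\hat a\,m_F\ge1-o(1)$.

Now suppose that $\alpha\ge1/\ln N$. One of the two sublattices of $\mathbb Z^d$ carries half of $|w^\circ|^2$. Let $I$ be its intersection with the support of $w^\circ$. Given all spins outside $I$, the spins in $I$ are independent.

Write $w^*\cdot\xi=U+V$, where $U$ is the conditional mean. By Chebyshev's inequality, $U\le C\sqrt\alpha$ with probability at least $3/4$. By finite energy and (8), $V$ has conditional variance of order $\alpha$, and its Berry–Esseen error is $O(N^{-1/4})$. A Gaussian variable falls $\frac14\sqrt{\ln N}$ standard deviations below its mean with probability $N^{-1/32+o(1)}$. It follows that the event
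$$G=\big\{w^*\cdot\xi\le-c\sqrt{\alpha\ln N}\big\}$$
has probability $\pi\ge N^{-1/20}$, given the paramagnetic data.

There are $n'\ge cn$ samples at $T_F$. Let $E$ consist of those in $G$, so that whp $|E|\ge n'\pi/2$. By Cauchy–Schwarz and (5), $|\mathbb E[\xi\,1_G]|^2\le C\pi$. Consequently
$$\mathbb E\Big|\sum_{\nu\in E}\xi^\nu\Big|^2\le Cn'^2\pi+4n'\pi N .$$
Markov's inequality then gives, whp,
$$|\bar\xi_E|^2\le\frac{Cr}{\pi}\Big(1+\frac1\alpha\Big)\le CN^{1/10}\ln N .$$
By (9), the last term of (10) again tends to zero. Thus $\hat a\ge c\sqrt{\alpha\ln N}$.

Whether or not $\alpha\ge1/\ln N$, we have shown that
$$\hat a\ge c\big(1+\sqrt{\alpha\ln N}\big),\qquad|\hat w|\le C\sqrt\alpha,\qquad0<-\hat b\le C\alpha .$$
These bounds imply (A) and prove Theorem 1(a). ∎

### Above capacity

Here memorization is impossible. Any $n$ hyperplanes through the origin cut $\mathbb R^N$ into at most $2\sum_{i<N}\binom{n-1}{i}$ cells [10]. By the sign symmetry of each sample, the probability that some $w$ has $w\cdot p^\mu<0$ for all $\mu$ is at most $2^{-n}$ times this number. This tends to zero for $\alpha\ge2+\delta$. Hence, whp,
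$$h(w)=\max_\mu w\cdot p^\mu\ge0\quad\text{for all }w.$$

For a given $w$, the best bias in (1) is then $b=-1-h(w)$. The problem becomes that of minimizing
$$F(w)=2h(w)+h(w)^2+|w|^2\quad\text{subject to}\quad w\cdot f^\nu\ge2+h(w)\ \text{ for all }\nu.$$
For $t\ge1$, we have $tF(w)\le F(tw)\le t^2F(w)$.

Let $\tilde w$ minimize $F$ subject only to $a=2/m_F$. It depends only on the paramagnetic data. Comparison with uniform weights gives $0<F(\tilde w)\le C\tau$, where now $\tau=N^{-9/20}$. By item 3,
$$\tilde w\cdot f^\nu\ge2-Cr\sqrt\tau=2-CN^{-7/40}.$$
So $t\tilde w$ is feasible for some $t=1+O(N^{-7/40})$ with $t\ge1$, and $F(\hat w)\le t^2F(\tilde w)\le C\tau$. This gives
$$\hat b=-1+O(\tau),\qquad|\hat w|=O(\sqrt\tau).$$

Write $\hat a=2t'/m_F$. If $t'\ge1$, then $F(\hat w)\ge t'F(\hat w/t')\ge t'F(\tilde w)$, so $t'\le t^2$. In the other direction, averaging the constraints at $T_F$ gives
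$$\hat a\,m_F\ge2-|\hat w||\bar\xi|\ge2-CN^{-1/5}.$$
Therefore $\hat a=2/m_F+O(N^{-1/6})$, which proves Theorem 1(b). ∎

In this regime the argument of the sigmoid is asymptotically proportional to $2m/m_F-1$. This accounts for the factor of one half observed in [8].

### Finite training time

Let $n\le N^{1/3}$. The loss is convex, and its Hessian has norm at most $N$. As in [22], combining convexity with the descent inequality and summing over the steps gives, for every $z$,
$$|z_k-z|^2+\frac{2k}N\mathcal L(z_k)\le|z|^2+\frac{2k}N\mathcal L(z).$$
Put $u=\ln(k/n)$ and take $z=u\hat z$, for which $\mathcal L(z)\le e^{-u}$ and $|z|^2\le C\alpha u^2$. For $u\ge1$, this gives
$$|z_k|\le Cu\sqrt\alpha,\qquad\mathcal L(z_k)\le Cu^2e^{-u}.$$
Write $z_k=(w,b)$. Once $u$ exceeds a constant, that is, once $k\ge Cn$, Jensen's inequality implies
$$-w\cdot\bar p-b\ge u/2,\qquad a\,m_F+w\cdot\bar\xi+b\ge u/2.\tag{11}$$

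Take the scalar product of the weights in (6) with the vector $v$ of Lemma 2, and then use (7):
$$\kappa\Lambda_P\le|w|+\sqrt N\Lambda_F\le C|w|+Cr\Lambda_P .$$
Since $\kappa\ge c/\sqrt\alpha\gg r$, we obtain $\Lambda_P\le C\alpha u$. Equation (7) then gives $\Lambda_F=o(\alpha u)$ and $|b|\le C\alpha u$.

Now expand $w$ using (6). By items 1 and 2, scalar products between distinct samples contribute at most $3r\sqrt N(\Lambda_F+\Lambda_P)$ to either $w\cdot\bar p$ or $w\cdot\bar\xi$. This is $o(u)$, because $rn/\sqrt N\to0$. Including the diagonal terms,
$$-w\cdot\bar p\le\Lambda_P/\alpha+o(u),\qquad|w\cdot\bar\xi|\le C\Lambda_F/\alpha+o(u)=o(u).$$
The first inequality in (11) now gives $\Lambda_P\ge\alpha u/3$, so $b<0$. The second gives $a\,m_F\ge u/3$. All these bounds are uniform in $k$, and they imply (A). This proves Theorem 1(c). ∎

## V. Conclusions

This work makes three contributions. The first is to identify the limit of the SLNN estimate for large training sets. Above the perceptron capacity, the converged network finds the temperature at which the magnetization equals $m_F/2$. Its accuracy on planar lattices reflects the small exponent $1/8$.

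The second is that below capacity the same network, with the same loss and optimizer, is asymptotically exact. It needs no near-critical training data and no critical exponents, and it transfers to every vertex-transitive ferromagnetic lattice. The third is that, with few samples, this exactness is reached after $O(n)$ gradient steps and persists at all later steps. The magnetization is then resolved to order $\sqrt{n/N}$.

The results are asymptotic, and no simulations were performed. They concern independent samples from the infinite-volume state and plain gradient descent, so periodic boundaries and Adam are not covered. Parts (a) and (b) of Theorem 1 give no bound on the training time. At fixed $\alpha<2$ the proved convergence is only logarithmic, which makes small $\alpha$ the regime of practical interest. The critical window $\alpha\to2$, training sets of superpolynomial size, and the network with two hidden units used when the sign of the magnetization is free all remain open.
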